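\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[On Frankel's theorem in Finsler geometry]{On Frankel's theorem in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that Frankel's intersection theorem fails for reversible Finsler metrics in every dimension $n\geq 3$. This answers a question of Bryant, Foulon, Ivanov, Matveev and Ziller, who proved that it holds for $n=2$. More precisely, we construct a reversible metric of positive flag curvature on $\Sph^n$ with a totally geodesic equator and infinitely many totally geodesic $(n-2)$-spheres that meet neither the equator nor each other. We also obtain complete reversible metrics of positive flag curvature on $\RR^n$ with closed geodesics.

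The main tool is a realization theorem, which uses homothetic transformations to turn Lagrangian systems on the normal plane of a submanifold into Finsler metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,F)$ be a connected Finsler manifold of dimension $n$; see Section \ref{sec-prelim} for the definitions. A submanifold $N$ is \emph{totally geodesic} if every geodesic that is tangent to $N$ at some point stays in $N$. When $F$ is a complete Riemannian metric of positive curvature, compact totally geodesic submanifolds obey two theorems of Frankel \cite{Frankel1,Frankel2}:
\begin{enumerate}
\item[(a)] if $\dim N_1+\dim N_2\geq n$, then $N_1$ and $N_2$ intersect;
\item[(b)] if $N$ is connected and $2\dim N\geq n$, then $\pi_1(N)\to\pi_1(M)$ is onto.
\end{enumerate}
These results and their refinement, the connectedness principle of Wilking \cite{Wilking}, are among the few general tools in the study of positive curvature.

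Frankel's proofs use only the second variation of length, like those of the theorems of Bonnet--Myers and Synge, and the latter two hold for Finsler metrics \cite{BCS}. Statement (a) was extended to Berwald metrics by Kozma and Peter \cite{KP}. For surfaces, Bryant, Foulon, Ivanov, Matveev and Ziller \cite[Theorem 5]{BFIMZ} proved that it holds on $\Sph^2$ when $F$ is \emph{reversible}, i.e., $F(-v)=F(v)$, and that it fails otherwise.

They left the following question open: \emph{does Frankel's theorem hold for reversible Finsler metrics of positive flag curvature in dimensions above two?} They also pointed out that an earlier claimed proof is incorrect. Roughly speaking, the difficulty is that being totally geodesic is a condition on $F$ near the directions tangent to $N$, while the second variation formula uses $F$ near the directions normal to $N$. Our first main result gives a negative answer in every dimension.

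\begin{theorem}\label{thm-main}
Let $n\geq 3$. Every $C^1$-neighborhood of the round metric of $\Sph^n$ contains a smooth reversible Finsler metric $F$ of positive flag curvature with the following properties:
\begin{enumerate}
\item[(a)] $F$ is invariant under the antipodal map and under the reflection in an equator $\Sph^{n-1}$, which is therefore totally geodesic;
\item[(b)] an open hemisphere bounded by this equator contains a one-parameter family of pairwise disjoint totally geodesic $(n-2)$-spheres, whose geodesics are their great circles.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-main}
Let $n\geq 3$.
\begin{enumerate}
\item[(a)] For all $1\leq n_1\leq n-2$ and $1\leq n_2\leq n-1$, the manifold $(\Sph^n,F)$ contains two disjoint totally geodesic spheres of dimensions $n_1$ and $n_2$.
\item[(b)] There is a reversible metric of positive flag curvature on $\RP^n$ with an embedded totally geodesic $(n-2)$-sphere whose inclusion is null-homotopic.
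\end{enumerate}
\end{corollary}

Thus Frankel's second theorem and the connectedness principle also fail, for $n\geq 4$.

The construction applies to open manifolds as well. Gromoll and Meyer \cite{GM} proved that a complete noncompact Riemannian manifold of positive curvature has no closed geodesics. The convexity theory behind this result, which leads to the soul theorem, extends to Berwald metrics \cite{Kell}. It does not extend to reversible Finsler metrics.

\begin{theorem}\label{thm-open}
For every $n\geq 3$ there is a complete reversible Finsler metric of positive flag curvature on $\RR^n$, Riemannian outside a compact set, with a one-parameter family of pairwise disjoint totally geodesic $(n-2)$-spheres filled by closed geodesics. In particular, no function is strictly convex along all its geodesics.
\end{theorem}

Our rescaling step parallels the slice reduction of Alexandrino, Alves and Javaloyes \cite{AAJ}, which goes back to Molino \cite{Molino} in the Riemannian case. They rescale a Finsler metric by homothetic transformations centered at a leaf of a foliation. The limit lives on a vector space, and there they settle their problem by studying a wind. We go in the opposite direction: we build a model with a suitable wind on the normal plane of $\Sph^{n-2}$, and then we undo the rescaling. Since we look at directions almost tangent to $\Sph^{n-2}$, our model is not a Minkowski norm but a \emph{normal Lagrangian} on $\RR^2$. This notion and the other terms in the next statement are defined in Section \ref{sec-normal}.

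\begin{theorem}[Realization theorem]\label{thm-real}
Let $n\geq 3$, let $V:\RR^2\to\RR$ have positive definite Hessian, and let $L$ be a positive reversible normal Lagrangian that equals $\frac12|w|^2-V(y)$ outside a compact set. Then for small $\lambda>0$ the hypersurface
\[
M_\lambda=\{(z,y)\in\RR^{n-1}\times\RR^2:\ |z|^2+2\lambda^2V(y/\lambda)=1\}
\]
carries a complete reversible Finsler metric $F_\lambda$ with the following properties:
\begin{enumerate}
\item[(a)] $F_\lambda$ has positive flag curvature, and it is the induced Riemannian metric outside a compact set;
\item[(b)] if $y_0$ is a rest point of $L$, then the sphere $M_\lambda\cap\{y=\lambda y_0\}$ is totally geodesic and its geodesics are its great circles;
\item[(c)] if $V=\frac12|y|^2$, so that $M_\lambda=\Sph^n$, then $F_\lambda$ tends to the round metric in the $C^1$ topology as $\lambda\to0$. If moreover $L$ is symmetric, then $F_\lambda$ is invariant under the antipodal map and under $y_1\mapsto-y_1$.
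\end{enumerate}
\end{theorem}

\begin{remark}
Corollary \ref{cor-main} covers every pair of dimensions between $1$ and $n-1$ except $n_1=n_2=n-1$. We do not know whether, for reversible metrics of positive flag curvature and $n\geq3$, two compact totally geodesic hypersurfaces must meet.
\end{remark}

The paper is divided as follows. Section \ref{sec-prelim} fixes the notation and recalls how to read the flag curvature from the geodesic equation. In Section \ref{sec-prop} we study normal Lagrangians under homothetic transformations and prove Theorem \ref{thm-real}. In Section \ref{sec-spheres} we construct the model and prove Theorem \ref{thm-main}, Corollary \ref{cor-main} and Theorem \ref{thm-open}. The proofs need nothing from Finsler geometry beyond Section \ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

In this section we collect the notions used later. More details can be found in \cite{BCS,Shen}. Functions are smooth, and a variable written as a subscript denotes a partial derivative. We fix a function $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and we put $\nu(t)=\chi(|t|-1)$.

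\subsection{Second order systems}

Consider a system $\ddot q=\Phi(t,q,\dot q)$, and let $D$ be the derivative along its solutions. Its \emph{Jacobi endomorphism} \cite{Foulon} is the matrix
\begin{equation}\label{eq-R}
R=-\Phi_q+\tfrac12D(\Phi_{\dot q})-\tfrac14(\Phi_{\dot q})^2 .
\end{equation}
The next properties are immediate from this formula.

\begin{lemma}\label{lem-R}
\begin{enumerate}
\item[(a)] A constant linear change of the variable $q$ conjugates $R$.
\item[(b)] Suppose that $q=(x,y)$ and that the equation for $x$ does not involve $y$ or $\dot y$. Then $R$ is block triangular. Its diagonal blocks are the Jacobi endomorphisms of the equation for $x$, and of the equation for $y$ along a given solution $x(t)$.
\end{enumerate}
\end{lemma}

\subsection{Finsler metrics and flag curvature}

A \emph{Finsler metric} is a function $F:TM\to[0,\infty)$ that is positively homogeneous of degree one and smooth off the zero section, and such that the fiberwise Hessian $g_v$ of $\frac12F^2$ is positive definite at each $v\neq0$. Its \emph{geodesics} are the solutions of the Euler--Lagrange equation of $\frac12F^2$, written in coordinates as $\ddot q=-2G(q,\dot q)$.

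For this system, \eqref{eq-R} is Berwald's formula for the \emph{Riemann curvature} $R_v$; see \cite[Chapter 6]{Shen}. This endomorphism does not depend on the coordinates, is self-adjoint for $g_v$, is homogeneous of degree two in $v$, and satisfies $R_vv=0$. The \emph{flag curvature} is
\[
K(v,u)=\frac{g_v(R_vu,u)}{g_v(v,v)g_v(u,u)-g_v(v,u)^2}.
\]
Hence we have the following criterion.

\begin{lemma}\label{lem-flag}
If $R_v$ has $n-1$ eigenvalues with positive real part, counted with multiplicity, then all flags with pole $v$ have positive curvature.
\end{lemma}

\subsection{Normal Lagrangians}\label{sec-normal}

From now on $n\geq3$ and $\Sigma$ is the unit sphere of $\RR^{n-1}$. We write $\xi=(x,v)$ for the points of its unit tangent bundle $U\Sigma$, and $X$ for the generator of its geodesic flow, which is $2\pi$-periodic.

\begin{definition}
A \emph{normal Lagrangian} is a function $L(\xi,y,w)$ on $U\Sigma\times\RR^2\times\RR^2$ such that $L_{ww}$ is positive definite.
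\end{definition}

Along each orbit $\xi(t)$ of $X$ we get a time-dependent Lagrangian $L(\xi(t),y,\dot y)$. Its Euler--Lagrange equation is
\[
\ddot y=L_{ww}^{-1}\big(L_y-XL_w-L_{wy}\dot y\big).
\]
The Jacobi endomorphism of this equation is a $2\times2$ matrix $R[L]$ depending on $(\xi,y,w)$.

\begin{definition}
A normal Lagrangian $L$ is
\begin{enumerate}
\item[(a)] \emph{positive} if the eigenvalues of $R[L]$ have positive real part everywhere;
\item[(b)] \emph{reversible} if $L(x,-v,y,-w)=L(x,v,y,w)$;
\item[(c)] \emph{symmetric} if it is invariant under $(y_1,w_1)\mapsto(-y_1,-w_1)$ and under $(x,v,y,w)\mapsto(-x,-v,-y,-w)$.
\end{enumerate}
We call $y_0\in\RR^2$ a \emph{rest point} if $dL=0$ at $(\xi,y_0,0)$ for all $\xi\in U\Sigma$.
\end{definition}

\begin{example}\label{ex-LV}
For $L^V:=\frac12|w|^2-V(y)$ we have $R[L^V]=\operatorname{Hess}V$. If $L^V$ is positive, then $V$ is strictly convex and there is at most one rest point. This is the counterpart of Frankel's theorem in the model.
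\end{example}

\section{Some properties of normal Lagrangians}\label{sec-prop}

In this section we apply homothetic transformations three times: around $\Sigma$, around the origin of the normal plane, and around a line in that plane.

\subsection{Proof of Theorem \ref{thm-real}}

For small $\lambda$, the set $M_\lambda$ is a regular level set of a function on $\RR^{n+1}$ with positive definite Hessian. So its induced metric is complete and has positive sectional curvature.

Choose a compact ball $\mathcal K\subset\RR^2\times\RR^2$ such that the support of $L-L^V$ lies in the interior of $U\Sigma\times\mathcal K$. We may assume that $(y_0,0)$ is interior to $\mathcal K$ for each rest point $y_0$, since $V$ has at most one critical point. For $y$ in a fixed large disc and $\lambda$ small, parametrize an open subset of $M_\lambda$ by
\[
h_\lambda(x,y)=\big(\sqrt{1-2\lambda^2V(y)}\;x,\ \lambda y\big),\qquad x\in\Sigma .
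\]
Write $(v,w)$ for a tangent vector at $(x,y)$, and for $v\neq0$ set
\[
\widehat L(x,v,y,w)=|v|^2L\big(x,v/|v|,y,w/|v|\big).
\]
We define $F_\lambda$ by
\begin{equation}\label{eq-F}
\tfrac12h_\lambda^*F_\lambda^2=\tfrac12|v|^2+\lambda^2\widehat L+\lambda^4\frac{(dV_y(w))^2}{2(1-2\lambda^2V(y))}.
\end{equation}
With $L^V$ in place of $L$, the right side is half the square of the induced norm. We may therefore extend $F_\lambda$ by the induced norm to all remaining tangent vectors of $M_\lambda$. The result is reversible, homogeneous and smooth off the zero section. By homogeneity, convexity and curvature need to be checked only on the compact set
\[
\mathcal S=\{|v|=1,\ (y,w)\in\mathcal K\},
\]
which does not depend on $\lambda$.

On $\mathcal S$, the Hessian of \eqref{eq-F} with respect to $(v,w)$ is
\[
\begin{pmatrix}I+O(\lambda^2)&O(\lambda^2)\\ O(\lambda^2)&\lambda^2L_{ww}+O(\lambda^4)\end{pmatrix}.
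\]
It is positive definite for small $\lambda>0$. Thus $F_\lambda$ is a Finsler metric, and it is complete because it is the induced metric outside a compact set.

Now write the Euler--Lagrange equations of \eqref{eq-F} in a chart of $\Sigma$, and divide those for $y$ by $\lambda^2$. At $\lambda=0$, the matrix that multiplies $(\ddot x,\ddot y)$ is block triangular with invertible diagonal blocks. Hence near $\mathcal S$ the geodesic equation, solved for the accelerations, extends smoothly to $\lambda=0$. By \eqref{eq-R}, so does its Jacobi endomorphism.

The system at $\lambda=0$ says that $x(t)$ is a geodesic of $\Sigma$ and, when $|\dot x|=1$, that $y(t)$ solves the Euler--Lagrange equation of $L$ along it. By Lemma \ref{lem-R}, the eigenvalues of its Jacobi endomorphism on $\mathcal S$ are $0$ once, $1$ with multiplicity $n-3$, and the two eigenvalues of $R[L]$. So $n-1$ of them have positive real part. By compactness this remains true on $\mathcal S$ for small $\lambda$, and Lemma \ref{lem-flag} gives part (a).

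Let $y_0$ be a rest point. The function $L(\xi,y_0,0)$ is locally constant, so by reversibility it is a constant $c$, also when $n=3$. At the points $(x,v,y_0,0)$ with $v\neq 0$, the function \eqref{eq-F} has the same differential as $(\frac12+\lambda^2c)|v|^2$. Therefore $(x(t),y_0)$ is a geodesic whenever $x(t)$ is a great circle with constant speed. This proves part (b).

Finally let $V=\frac12|y|^2$. In the fixed parametrization $h_1$ of the sphere, $\frac12F_\lambda^2$ differs from its round counterpart by
\[
\lambda^2\big(\widehat L-\widehat{L^V}\big)(x,v,y/\lambda,w/\lambda).
\]
On unit vectors this function and its first derivatives are $O(\lambda)$. The claim about symmetries follows from \eqref{eq-F}, and part (c) is proved. \qed

\subsection{Changing the model at infinity}

The next lemma uses a logarithmic cut-off, a familiar device in proofs of local flexibility; compare \cite{BH}.

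\begin{lemma}\label{lem-infinity}
Let $L$ be a positive, reversible and symmetric normal Lagrangian that equals $L^V$ outside a compact set, where $V=c_1y_1^2+c_2y_2^2$ and $c_1,c_2>0$. Then there is a positive, reversible and symmetric normal Lagrangian that equals $L$ on any prescribed compact set and equals $\frac12(|w|^2-|y|^2)$ outside a larger one.
\end{lemma}

\begin{proof}
Set $\rho^2=|y|^2+|w|^2$ and $V^t=tV+\frac{1-t}2|y|^2$. Take $\rho_0$ so large that the prescribed set and the support of $L-L^V$ lie in $\{\rho<\rho_0\}$. For $\rho\geq\rho_0$ replace $L$ by
\[
\tfrac12|w|^2-V^{t}(y),\qquad t=\chi\big(\delta\log(\rho/\rho_0)\big).
\]
The symmetries are clear. To check convexity and positivity at $\rho=\rho_1$, apply the homothety of ratio $1/\rho_1$ and divide the Lagrangian by $\rho_1^2$. This does not change the eigenvalues of the Jacobi endomorphism. Near $\{\rho=1\}$ we obtain the same expression with $t=\chi(s+\delta\log\rho)$, where $s=\delta\log(\rho_1/\rho_0)$, and only $s\in[0,1]$ matters. As $\delta\to0$ it converges smoothly, uniformly in $s$, to $\frac12|w|^2-V^{\chi(s)}(y)$. These Lagrangians are positive by Example \ref{ex-LV}, so any small $\delta$ works.
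\end{proof}

\subsection{Collapsing one normal direction}

Let $\ell(\xi,a,b,\alpha,\beta)$ be a function on $U\Sigma\times\RR^4$. We regard $(a,b)$ as a position and $(\alpha,\beta)$ as its velocity, and we use the words reversible, symmetric and rest point as before. Where $\ell_{\beta\beta}>0$, define
\begin{equation}\label{eq-fe}
\begin{gathered}
f=\frac{\ell_b-X\ell_\beta-\alpha\ell_{\beta a}-\beta\ell_{\beta b}}{\ell_{\beta\beta}},\\
D=X+\alpha\partial_a+\beta\partial_b+f\partial_\beta,\qquad e=\ell_a-D\ell_\alpha ,
\end{gathered}
\end{equation}
so that $D\ell_\beta=\ell_b$. Define also
\begin{equation}\label{eq-rij}
\begin{aligned}
r_{11}&=-e_a+\tfrac12De_\alpha-\tfrac14e_\beta f_\alpha,&
r_{12}&=-e_b+\tfrac12De_\beta-\tfrac14e_\beta f_\beta,\\
r_{21}&=-f_a+\tfrac12Df_\alpha-\tfrac14f_\beta f_\alpha,&
r_{22}&=-f_b+\tfrac12Df_\beta-\tfrac14f_\beta^2 .
\end{aligned}
\end{equation}

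\begin{definition}
We say that $\ell$ is \emph{admissible} at a point if $\ell_{\beta\beta}>0$ and $r_{22}>0$ there. In this case its \emph{reduced curvature} is
\[
\kappa[\ell]=r_{11}-\frac{r_{12}r_{21}}{r_{22}} .
\]
\end{definition}

\begin{remark}\label{rem-alpha}
Neither $\ell_{\beta\beta}$ nor $r_{22}$ involves derivatives of $\ell$ with respect to $\alpha$.
\end{remark}

Given $\omega>0$, we write
\[
\ell^0=\tfrac12(\beta^2-\omega^2b^2),\qquad E=\tfrac12(\beta^2+\omega^2b^2),\qquad D_0=X+\beta\partial_b-\omega^2b\,\partial_\beta .
\]
Note that $D_0a=D_0E=0$.

\begin{proposition}\label{prop-collapse}
Assume that $\ell$ is admissible with $\kappa[\ell]>0$ everywhere, and that $\ell=\ell^0-W(a)$ outside a compact set, where $W''>0$. Then for small $\epsilon>0$,
\[
L=\tfrac12w_1^2+\epsilon^2\ell(\xi,y_1,y_2/\epsilon,w_1,w_2/\epsilon)
\]
is a positive normal Lagrangian. Outside a compact set it equals $L^V$, where $V=\epsilon^2W(y_1)+\frac12\omega^2y_2^2$.
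\end{proposition}

\begin{proof}
The last assertion is clear. In the coordinates $a=y_1$, $b=y_2/\epsilon$ we have $L=\frac12\alpha^2+\epsilon^2\ell$. By Example \ref{ex-LV} it suffices to work on a compact set that does not depend on $\epsilon$. There the Hessian with respect to $(\alpha,\beta)$ is positive definite for small $\epsilon$, because $\ell_{\beta\beta}>0$.

The Euler--Lagrange equations are $\ddot a=\epsilon^2(\ell_a-\frac d{dt}\ell_\alpha)$ and $\frac d{dt}\ell_\beta=\ell_b$. Solving for the accelerations gives
\[
\ddot a=\epsilon^2e+O(\epsilon^4),\qquad\ddot b=f+O(\epsilon^2),
\]
and these expansions may be differentiated. By \eqref{eq-R}, the Jacobi endomorphism is
\[
\begin{pmatrix}\epsilon^2r_{11}+O(\epsilon^4)&\epsilon^2r_{12}+O(\epsilon^4)\\ r_{21}+O(\epsilon^2)&r_{22}+O(\epsilon^2)\end{pmatrix}.
\]
Its trace is $r_{22}+O(\epsilon^2)$ and its determinant is $\epsilon^2r_{22}\kappa[\ell]+O(\epsilon^4)$. Both are positive for small $\epsilon$, so both eigenvalues have positive real part.
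\end{proof}

We need two computations of the reduced curvature.

\begin{lemma}\label{lem-kappa}
\begin{enumerate}
\item[(a)] Subtracting from $\ell$ a function $U(a,\alpha)$ does not affect admissibility, and
\[
\kappa[\ell-U]=\kappa[\ell]+U_{aa}-\alpha U_{aa\alpha}+\tfrac12\alpha^2U_{aa\alpha\alpha}.
\]
\item[(b)] Let $\ell=\ell^0+\alpha A+\frac12\alpha^2m$, where $A$ and $m$ do not depend on $\alpha$, and set $B=A_b-D_0A_\beta$. Then on $\{\alpha=0\}$ the function $\ell$ is admissible and
\[
\kappa[\ell]=D_0A_a+\frac14\Big(B^2-\frac{(D_0B)^2}{\omega^2}\Big)-\frac12D_0^2m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In part (a), $f$ and $D$ do not change, while $e$ increases by $-U_a+\alpha U_{a\alpha}$. So only $r_{11}$ changes, and it does so by the stated amount.

In part (b), equations \eqref{eq-fe} give
\[
f=-\omega^2b+\alpha B+O(\alpha^2),\qquad e=-D_0A-\alpha(BA_\beta+D_0m)+O(\alpha^2).
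\]
On $\{\alpha=0\}$ we thus have $D=D_0$, $f_a=f_\beta=0$, $f_\alpha=B$ and
\[
e_\beta=-B-2D_0A_\beta,\qquad e_b=-D_0A_b+\omega^2A_\beta .
\]
Substituting in \eqref{eq-rij}, we get
\begin{align*}
r_{11}&=D_0A_a+\tfrac14B^2-\tfrac12A_\beta D_0B-\tfrac12D_0^2m,& r_{12}&=\tfrac12D_0B-\omega^2A_\beta,\\
r_{21}&=\tfrac12D_0B,& r_{22}&=\omega^2,
\end{align*}
and the formula follows.
\end{proof}

\begin{remark}
Since $\frac12\alpha^2+\epsilon^2\alpha A=\frac12(\alpha+\epsilon^2A)^2+O(\epsilon^4)$, the function $A$ plays the role of a wind in the direction of $a$, and $B$ measures its shear. The expression $B^2-(D_0B)^2/\omega^2$ is analogous to the one that governs positive curvature of connection metrics \cite{CDR}.
\end{remark}

\section{Totally geodesic spheres in positive flag curvature}\label{sec-spheres}

In this section we prove Theorems \ref{thm-main} and \ref{thm-open}. By the results of Section \ref{sec-prop}, what we need is a function $\ell$ of positive reduced curvature with a segment of rest points.

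\subsection{A model with a segment of rest points}

Let $Q(a)$ be one of the two functions $\frac12a^2$ and $\exp(-a)$. The first leads to $\Sph^n$ and the second to $\RR^n$. Our goal is the following result.

\begin{proposition}\label{prop-model}
There are constants $\omega,C>0$ and a reversible function $\ell$ on $U\Sigma\times\RR^4$, symmetric if $Q=\frac12a^2$, such that:
\begin{enumerate}
\item[(a)] $\ell$ is admissible and $\kappa[\ell]>0$ everywhere;
\item[(b)] $\ell=\ell^0-CQ(a)$ outside a compact set;
\item[(c)] $(a,0)$ is a rest point of $\ell$ for every $a\in[2,3]$.
\end{enumerate}
\end{proposition}

The strategy is as follows. A wind produces reduced curvature on $\{\alpha=0\}$, and this allows us to flatten a weak convex potential along a segment. Cutting off in $\alpha$ may create a large negative reduced curvature where $\alpha\neq0$. We then show that a loss of any size away from $\{\alpha=0\}$ can be repaired.

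We begin with the choice of $\omega$. Consider the odd function $\varphi(x)=\sum_{i=1}^{n-1}x_i^{2i-1}$ on $\Sigma$, and let $h(x,v)=d\varphi_x(v)$. Along a great circle we have $x_i=\operatorname{Re}(c_i\exp(\sqrt{-1}\,t))$. If $j$ is the largest index with $c_j\neq0$, then the Fourier coefficient of $\varphi$ of order $2j-1$ is not zero. So $h$ does not vanish identically on any orbit of $X$. By compactness we can fix a positive \emph{integer} $\omega$ and a constant $c_0>0$ such that, on every orbit,
\begin{equation}\label{eq-omega}
\frac1{2\pi}\int_0^{2\pi}\frac14\Big(h^2-\frac{(Xh)^2}{\omega^2}\Big)dt\geq c_0 .
\end{equation}
The flow of $D_0$ is then $2\pi$-periodic. It preserves the compact set
\[
\mathcal C=\{(\xi,a,b,\beta):\ 1\leq|a|\leq4,\ E\leq1\}.
\]

\begin{lemma}\label{lem-wind}
For each $\delta\in(0,1)$ there are compactly supported functions $A$ and $m$ of $(\xi,a,b,\beta)$, vanishing for $|a|\geq5$, such that $\ell^1=\ell^0+\alpha A+\frac12\alpha^2m$ is reversible and symmetric, and:
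\begin{enumerate}
\item[(a)] on $\mathcal C$ we have $A=\operatorname{sign}(a)\,hb$, and $m$ does not depend on $\delta$;
\item[(b)] on $\{\alpha=0\}$ we have $\kappa[\ell^1]\geq-c_1\delta$, with $c_1$ independent of $\delta$, and $\kappa[\ell^1]\geq c_0$ at the points of $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an odd function $\sigma(a)$ supported in $[-5,5]$ with $\sigma=1$ on $[1,4]$. Put $u(E)=\chi(\delta\log E)$, with $u(0)=1$, and
\[
A=h(\xi)\,\sigma(a)\,b\,u(E).
\]
A direct computation gives
\[
B=\sigma uh+\sigma u'(E)\big((2\omega^2b^2-\beta^2)h-b\beta\,Xh\big).
\]
Since $Eu'(E)=O(\delta)$ and $D_0E=0$, we have uniformly
\[
B=\sigma uh+O(\delta),\qquad D_0B=\sigma u\,Xh+O(\delta).
\]
The error terms vanish on $\mathcal C$.

Let $\Gamma=D_0A_a+\frac14\big(B^2-(D_0B)^2/\omega^2\big)$, and let $\overline\Gamma$ be its mean along the orbits of $D_0$. The term $D_0A_a$ has mean zero, and $\sigma u$ is constant along the orbits. So \eqref{eq-omega} gives $\overline\Gamma\geq-c_1\delta$ everywhere and $\overline\Gamma\geq c_0$ on $\mathcal C$.

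Let $m$ be the unique solution of $D_0^2m=2(\Gamma-\overline\Gamma)$ with mean zero on each orbit. If $\phi_t$ denotes the flow of $D_0$, then
\[
m=-\frac2\pi\int_0^{2\pi}\Big(\sum_{j\geq1}\frac{\cos jt}{j^2}\Big)\,\Gamma\circ\phi_t\;dt .
\]
Hence $m$ is smooth. As $\phi_t$ preserves $a$ and $E$, the function $m$ has the required support and does not depend on $\delta$ on $\mathcal C$. By part (b) of Lemma \ref{lem-kappa}, $\kappa[\ell^1]=\overline\Gamma$ on $\{\alpha=0\}$.

It remains to check the symmetries. We have $h(x,-v)=h(-x,-v)=-h(x,v)$. So each of the three involutions in the definitions of reversible and symmetric changes the signs of both $\alpha$ and $A$, sends $D_0$ to $\pm D_0$, and preserves $\Gamma$. By uniqueness it also preserves $m$.
\end{proof}

\begin{lemma}\label{lem-rest}
There are $\theta>0$ and a reversible function $\ell^2$, symmetric if $Q=\frac12a^2$, such that:
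\begin{enumerate}
\item[(a)] $\ell^2$ is admissible everywhere, and $\kappa[\ell^2]>0$ on $\{\alpha=0\}$;
\item[(b)] $\ell^2-(\ell^0-\theta Q)$ has compact support contained in $\{|a|\leq5\}$;
\item[(c)] $(a,0)$ is a rest point of $\ell^2$ for every $a\in[2,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a function of $(a,E)$ that is even in $a$, supported in $\mathcal C$, and equal to $1$ near $\{2\leq|a|\leq3,\ E=0\}$. Let $\zeta$ be its product with $Q$, and define
\[
\ell^2=\ell^0-\theta Q+\nu(\alpha/r)\big(\alpha A+\tfrac12\alpha^2m+\theta\zeta\big).
\]
We choose $\theta$, $\delta$ and $r$, in this order. Near $\{\alpha=0\}$ we have $\ell^2=\ell^1-\theta Q+\theta\zeta$.

Over $\mathcal C$ this function does not depend on $\delta$. By Lemma \ref{lem-wind} and compactness, we can fix $\theta>0$, independently of $\delta$, so that it is admissible with positive reduced curvature at the points of $\{\alpha=0\}$ over $\mathcal C$. We also take $\theta$ so small that $\ell^0-\theta Q+t\theta\zeta$ is admissible on $\{\alpha=0\}$ for all $t\in[0,1]$.

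At the other points of $\{\alpha=0\}$, Lemma \ref{lem-kappa} gives $\kappa[\ell^2]=\kappa[\ell^1]+\theta Q''$. This equals $\theta Q''$ for $|a|\geq5$. It is positive for $|a|\leq5$ too, once we fix $\delta$ with $c_1\delta<\theta\min_{[-5,5]}Q''$.

Admissibility has to be checked only on the support of the last term of $\ell^2$, where $|\alpha|\leq2r$. For each such fixed $\alpha$, the function $\ell^2$ differs from $\ell^0-\theta Q+t\theta\zeta$, with $t=\nu(\alpha/r)$, by $O(r)$ together with all its derivatives in $(\xi,a,b,\beta)$. By Remark \ref{rem-alpha}, $\ell^2$ is admissible for small $r$. This proves (a), and (b) is clear.

Finally, near the points in (c) we have $\ell^2=\ell^0+\alpha hb+\frac12\alpha^2m$. This vanishes to second order at $b=\alpha=\beta=0$.
\end{proof}

The repair away from $\{\alpha=0\}$ rests on the divergence of $\int_0^1d\alpha/\alpha^2$.

\begin{lemma}\label{lem-psi}
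Given $\alpha_1,\tau>0$, there is an even function $\psi$ on $\RR$ with $\psi(0)=0$ and $\psi(\alpha)=1$ for $|\alpha|\geq\alpha_1$, such that
\[
\Psi:=\psi-\alpha\psi'+\tfrac12\alpha^2\psi''
\]
takes its values in $[-\tau,1]$.
\end{lemma}

\begin{proof}
Choose an even function $\Psi:\RR\to[-\tau,1]$ that vanishes near $0$, equals $1$ for $|\alpha|\geq\alpha_1$, and satisfies
\[
\int_0^\infty\frac{\Psi(t)}{t^2}\,dt=0 .
\]
This is possible because a negative part of height at most $\tau$, placed close to $0$, can cancel any given positive contribution. For $\alpha>0$ set
\[
\psi(\alpha)=2\alpha\int_\alpha^\infty(t-\alpha)\frac{\Psi(t)}{t^3}\,dt .
\]
Then $\psi-\alpha\psi'+\frac12\alpha^2\psi''=\frac12\alpha^3(\psi/\alpha)''=\Psi$, and $\psi=1$ for $\alpha\geq\alpha_1$. By the integral condition, $\psi$ is a constant multiple of $\alpha^2$ near $0$. So its even extension is smooth.
\end{proof}

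\begin{proof}[Proof of Proposition \ref{prop-model}]
Let $\ell^2$ and $\theta$ be as in Lemma \ref{lem-rest}. Outside a compact set we have $\kappa[\ell^2]=\theta Q''$. Hence there are $\alpha_1,\kappa_0>0$ and $C>\theta$ such that, on $\{|a|\leq5\}$,
\begin{equation}\label{eq-bounds}
\kappa[\ell^2]\geq\kappa_0\ \text{ if }|\alpha|\leq\alpha_1,\qquad
\kappa[\ell^2]+(C-\theta)Q''>0\ \text{ for all }\alpha .
\end{equation}

We claim that \emph{there is a function $P(a)$ with $P''>0$ such that $P-\theta Q$ is constant on $[-5,5]$ and $P=CQ$ for large $|a|$.} Recall that two germs with positive second derivative at the ends of an interval can be joined by a function with positive second derivative, provided that the slope of the chord is greater than the left slope and less than the right slope.

If $Q=\frac12a^2$, this condition holds for $\theta Q$ at $5$ and $CQ$ at any large $N$, and we take $P$ even. If $Q=\exp(-a)$, first choose $N$ with $CQ'(N)>\theta Q'(5)$. Then add a constant to $\theta Q$ so that the condition holds on $[5,N]$. On $[-N',-5]$ it holds for all large $N'$. The claim is proved.

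The function $k=CQ-P$ has compact support, and both $P''$ and $P''+k''$ are positive. So we can choose $\tau>0$ with
\begin{equation}\label{eq-tau}
\tau(C-\theta)Q''<\kappa_0\ \text{ on }[-5,5],\qquad P''+tk''>0\ \text{ on $\RR$ for all }t\in[-\tau,1].
\end{equation}
Take $\psi$ from Lemma \ref{lem-psi}, and set
\[
\ell^3=\ell^2+\theta Q(a)-P(a)-\psi(\alpha)k(a).
\]
By part (a) of Lemma \ref{lem-kappa}, $\ell^3$ is admissible and
\[
\kappa[\ell^3]=
\begin{cases}
\kappa[\ell^2]+\Psi\,(C-\theta)Q''&\text{if }|a|\leq5,\\
P''+\Psi k''&\text{if }|a|\geq5.
\end{cases}
\]
Since $\Psi=1$ for $|\alpha|\geq\alpha_1$, it follows from \eqref{eq-bounds} and \eqref{eq-tau} that $\kappa[\ell^3]>0$ everywhere. The rest points of Lemma \ref{lem-rest} persist, because $\theta Q-P$ is constant near them and $\psi(0)=\psi'(0)=0$.

It remains to cut off for large $E$. For large $\varrho$ define
\[
\ell=\ell^3-\big(1-\nu(E/\varrho)\big)\big(1-\psi(\alpha)\big)k(a).
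\]
Then $\ell=\ell^3$ for $E\leq\varrho$. Moreover $\ell=\ell^0-CQ$ as soon as one of $E$, $|a|$, $|\alpha|$ is large. This gives (b), (c) and the symmetries. Property (a) needs to be checked only on the set
\[
\{\varrho\leq E\leq2\varrho,\ a\in\operatorname{supp}k,\ |\alpha|\leq\alpha_1\}.
\]

On this set we substitute $(b,\beta)=\sqrt\varrho\,(\tilde b,\tilde\beta)$ and $\tilde E=E/\varrho$. The set becomes a fixed compact set, and $\ell=\varrho\,\ell^0(\tilde b,\tilde\beta)-U$, where
\[
U=P+\big(1-\nu(\tilde E)(1-\psi)\big)k
\]
does not depend on $\varrho$. The quantities $r_{11}$, $r_{22}$ and $r_{12}r_{21}$ can be computed from \eqref{eq-rij} in the new variables, with $\tilde f=f/\sqrt\varrho$ in place of $f$. As $\varrho\to\infty$, we have with all derivatives
\[
\ell_{\beta\beta}\to1,\qquad\tilde f\to-\omega^2\tilde b,\qquad e\to-U_a+\alpha U_{a\alpha},
\]
where the last limit uses $D_0\tilde E=0$. Therefore $r_{22}\to\omega^2$, $r_{12}r_{21}\to0$ and
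\[
\kappa[\ell]\to U_{aa}-\alpha U_{aa\alpha}+\tfrac12\alpha^2U_{aa\alpha\alpha}=P''+\big(1-\nu(\tilde E)(1-\Psi)\big)k''
\]
uniformly. The coefficient of $k''$ lies in $[-\tau,1]$, so the limit is positive by \eqref{eq-tau}. Thus (a) holds for large $\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Take $\ell$ from Proposition \ref{prop-model} with $Q=\frac12a^2$. Proposition \ref{prop-collapse} turns it into a positive, reversible and symmetric normal Lagrangian with rest points $(s,0)$, $s\in[2,3]$. Outside a compact set this Lagrangian equals $L^V$ with $V=\frac12(\epsilon^2Cy_1^2+\omega^2y_2^2)$. By Lemma \ref{lem-infinity} we may replace $V$ by $\frac12|y|^2$ and keep these rest points.

Theorem \ref{thm-real} now gives reversible metrics $F_\lambda$ of positive flag curvature on $\Sph^n$, which tend to the round metric in the $C^1$ topology. They are invariant under the antipodal map and under $y_1\mapsto-y_1$. A geodesic tangent to the equator $\{y_1=0\}$ has the same initial velocity as its mirror image, so it stays in the equator. Finally, the spheres
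\[
\Sigma_s=\Sph^n\cap\{y=(\lambda s,0)\},\qquad s\in[2,3],
\]
are totally geodesic, pairwise disjoint and contained in $\{y_1>0\}$, and their geodesics are their great circles. \qed

\begin{remark}
The metric $F_\lambda$ is round near the directions normal to $\Sigma_s$. So along a shortest segment from $\Sigma_s$ to the equator, the second variation sees $\Sigma_s$ as a small sphere of the round metric. The boundary term that vanishes in Frankel's argument does not vanish here.
\end{remark}

\subsection{Proof of Corollary \ref{cor-main}}

Every great subsphere of $\Sigma_s$ is totally geodesic in $(\Sph^n,F)$. For part (a), take a great $n_1$-sphere of $\Sigma_2$. As the second submanifold take a great $n_2$-sphere of $\Sigma_3$ if $n_2\leq n-2$, and the equator if $n_2=n-1$.

For part (b), note that $F$ descends to $\RP^n$. The open hemisphere $\{y_1>0\}$ is contractible, contains $\Sigma_2$, and embeds in $\RP^n$. So the image of $\Sigma_2$ has the required properties. \qed

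\subsection{Proof of Theorem \ref{thm-open}}

Take $\ell$ from Proposition \ref{prop-model} with $Q=\exp(-a)$. Proposition \ref{prop-collapse} gives a positive reversible normal Lagrangian with rest points $(s,0)$, $s\in[2,3]$. Outside a compact set it equals $L^V$, where
\[
V=\epsilon^2C\exp(-y_1)+\tfrac12\omega^2y_2^2 .
\]
The Hessian of $V$ is positive definite, so Theorem \ref{thm-real} applies. The hypersurface
\[
M_\lambda=\{|z|^2+\omega^2y_2^2+2\lambda^2\epsilon^2C\exp(-y_1/\lambda)=1\}
\]
is a graph over the open ellipsoid $\{|z|^2+\omega^2y_2^2<1\}$, and hence it is diffeomorphic to $\RR^n$. The spheres $M_\lambda\cap\{y=(\lambda s,0)\}$ are totally geodesic and pairwise disjoint, and their great circles are closed geodesics. Along a closed geodesic no function is strictly convex. \qed

\end{document}
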